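\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\del}{\backslash}

\title{Serial Basis Exchange, Nearly Tight Sets, and Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a decomposition theorem for Gabow's serial exchange
  conjecture that is valid in all matroids.  In the form in which an
  element of the first exchange is prescribed, the conjecture splits
  along every set $F$ with $|F|\geq 2r(F)-1$, however highly $F$ is
  connected to its complement.  Consequently this form holds for any
  two bases whose fundamental graph decomposes into braces on at most
  eight vertices, and for all regular matroids and their truncations.
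  The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric exchange} replaces a pair $(X,Y)$ of bases of a
matroid by a pair of bases $(X-x+y,\,Y-y+x)$, where $x\in X-Y$ and
$y\in Y-X$.  We say that it \emph{moves} $x$ and $y$.  A \emph{serial
exchange} for a pair of bases $(A,B)$ is a sequence of $|A-B|$
symmetric exchanges that turns $(A,B)$ into $(B,A)$.  Equivalently, it
is a sequence of symmetric exchanges that moves each element of
$A\triangle B$ exactly once.  The following conjecture goes back to
H.~Gabow~\cite{gabow}.

\begin{conj}\label{conj:gabow}
  Every pair of bases of a matroid has a serial exchange.
\end{conj}

This is one of five basis-exchange conjectures that
J.~Bonin~\cite{bonin} proved for sparse paving matroids.  Three of
them, due to M.~Farber and N.~White, were recently refuted by
M.~Larson~\cite{larson}.  Conjecture~\ref{conj:gabow} is known for
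strongly base-orderable matroids (see~\cite{bonin}), for graphic
matroids~\cite{cm,kum}, for matroids of rank at most
five~\cite{kotlar,kz}, and for split matroids~\cite{bs}.
K.~B\'erczi, B.~M\'atrav\"olgyi, and T.~Schwarcz~\cite{bms} proved it
for regular matroids.

We neither prove nor refute Conjecture~\ref{conj:gabow}.  We give a
reduction that needs no assumption on the matroid, and we use it to
settle new cases.  Call a pair of bases $(A,B)$ \emph{anchored} if, for
each $e\in A\triangle B$, it has a serial exchange whose first step
moves $e$.  Call a matroid \emph{anchored} if all of its pairs of bases
are.  For disjoint bases, this is the case of subsets of size $|A|-1$
in the serial exchange conjecture of D.~Kotlar and R.~Ziv~\cite{kz}.

If $E(M)$ is the disjoint union of two bases, then the \emph{slack} of
a set $F\subseteq E(M)$ is
\begin{equation*}
  \sigma(F)=2\,r(F)-|F|.
\end{equation*}
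It is never negative, and sets of slack zero are called \emph{tight}.
Single elements and their complements have slack one, so we call $F$
\emph{nontrivial} if $2\leq |F|\leq |E(M)|-2$.

\begin{thm}\label{thm:main}
  Let $M$ be an excluded minor for the class of anchored matroids.
  Then $E(M)$ is the disjoint union of two bases, and every nontrivial
  set has slack at least two.  In particular, $M$ is $3$-connected and
  has no triangle and no triad.
\end{thm}

The closest earlier work is~\cite{bms}, which uses reductions along
tight sets, $2$-sums, triangles, and triads in regular matroids, as
well as a prescribed last exchange in graphs.  The reduction at a
vertex of degree three is older; see~\cite{frs}.  Tight sets aside, all
of those reductions take place at separations of order at most three.
A set of slack one can define a separation of arbitrarily high order.
What makes a reduction possible is that, once first steps can be
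prescribed, the whole exchange on one side of the separation can be
inserted at a single step of the exchange on the other side.

In Section~\ref{sec:split}, we prove Theorem~\ref{thm:main}.  In
Section~\ref{sec:braces}, we relate it to L.~Lov\'asz's tight cut
decomposition~\cite{lovasz} and obtain a class of anchored pairs that
is defined by fundamental circuits alone.  Section~\ref{sec:regular}
treats regular matroids.

We use the notation of J.~Oxley~\cite{ox}, and we write $X+x$ and $X-x$
for $X\cup\{x\}$ and $X-\{x\}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:split}

We begin with some observations.  If $(X_0,Y_0),\ldots,(X_d,Y_d)$ is a
serial exchange for $(A,B)$, then so is
$(Y_d,X_d),\ldots,(Y_0,X_0)$.  Hence an element can be moved first if
and only if it can be moved last.  Serial exchanges for $(A,B)$
correspond to those for $(A-B,B-A)$ in $M|(A\cup B)/(A\cap B)$, and,
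by taking complements, to those for $(E(M)-A,E(M)-B)$ in $M^*$.  A pair
of bases of a minor of $M$ becomes a pair of bases of $M$ when a
suitable set is added to both.  Thus the class of anchored matroids is
closed under minors and duality, and in an excluded minor any pair that
is not anchored partitions the ground set.

For the next two lemmas, let $E(M)$ be the disjoint union of the bases
$A$ and $B$, let $F\subseteq E(M)$, and set
\begin{equation*}
  \overline F=E(M)-F,\quad A_1=A\cap F,\quad B_1=B\cap F,\quad
  A_2=A-F,\quad B_2=B-F.
\end{equation*}
We use repeatedly that the union of a basis of $M|F$ and a basis of
$M/F$ is a basis of $M$.  The first lemma is standard.

\begin{lemma}\label{lem:tight}
  Let $F$ be tight.  If $(A_1,B_1)$ in $M|F$ and $(A_2,B_2)$ in $M/F$
  have serial exchanges, then so does $(A,B)$.  If both are anchored,
  then so is $(A,B)$.
\end{lemma}

\begin{proof}
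  Since $F$ is tight, $A_1$ and $B_1$ are bases of $M|F$, so $A_2$ and
  $B_2$ are bases of $M/F$.  The two serial exchanges can be performed
  one after the other, in either order.
\end{proof}

Now let $\sigma(F)=1$.  One of $A_1$ and $B_1$ has $r(F)$ elements and
the other has $r(F)-1$; we may assume that $|A_1|=r(F)$.  Then $A_1$ is
a basis of $M|F$ and $A_2$ is a basis of $M/F$.  We define two families
of smaller pairs.

Suppose that $S\subseteq\overline F$ and $s\in S$, that $B_1\cup S$ is
a basis of $M$, and that $S-s$ is a basis of $M/F$.  Let
\begin{equation*}
  M_{S,s}=\bigl(M/(S-s)\bigr)|(F+s).
\end{equation*}
This matroid has rank $r(F)$ and its restriction to $F$ is $M|F$.  Its
bases are
\begin{enumerate}
\item[(I1)] the bases of $M|F$, and
\item[(I2)] the sets $I+s$, with $I\subseteq F$, for which $I\cup S$ is
  a basis of $M$.
\end{enumerate}
In particular, $(A_1,B_1+s)$ is a pair of bases of $M_{S,s}$.  We call
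it an \emph{inner pair}.  There is an inner pair with $S=B_2$, since
$B_2$ spans $M/F$ and has $r(M/F)+1$ elements.

Similarly, suppose that $I\subseteq F$ and $t\in F-I$, that $I\cup B_2$
is a basis of $M$, and that $I+t$ is a basis of $M|F$.  Let
\begin{equation*}
  M^{I,t}=(M/I)|(\overline F+t).
\end{equation*}
This matroid has rank $r(M/F)+1$ and $M^{I,t}/t=M/F$.  Its bases are
\begin{enumerate}
\item[(O1)] the sets $T+t$ for which $T$ is a basis of $M/F$, and
\item[(O2)] the sets $S\subseteq\overline F$ for which $I\cup S$ is a
  basis of $M$.
\end{enumerate}
In particular, $(A_2+t,B_2)$ is a pair of bases of $M^{I,t}$.  We call
it an \emph{outer pair}.  There is an outer pair with $I=B_1$.

Different choices of $S$, or of $I$, can give different matroids.  The
next proof uses one pair from each family, and the second is chosen
only after a serial exchange for the first is known.

\begin{lemma}\label{lem:splice}
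  Let $\sigma(F)=1$.
  \begin{enumerate}
  \item[(a)] If all inner pairs are anchored and all outer pairs have
    serial exchanges, then $(A,B)$ has a serial exchange.
  \item[(b)] If all inner and outer pairs are anchored, then so is
    $(A,B)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a serial exchange $\Sigma$ for an outer pair $(A_2+t,B_2)$ in
  $M^{B_1,t}$.  Let the step that moves $t$ be
  \begin{equation*}
    (T_0+t,\;S_0)\longrightarrow (S_1,\;T_1+t),
    \qquad\text{where } S_1=T_0+s \text{ and } T_1=S_0-s.
  \end{equation*}
  Replace each pair $(T+t,S)$ before this step by
  $(A_1\cup T,B_1\cup S)$, and each pair $(S,T+t)$ after it by
  $(B_1\cup S,A_1\cup T)$.  By (O1) and (O2), these are pairs of bases
  of $M$.  We get two sequences of symmetric exchanges in $M$,
  \begin{equation}\label{eq:outer}
    (A,B)\rightsquigarrow(A_1\cup T_0,\;B_1\cup S_0)
    \quad\text{and}\quad
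    (B_1\cup S_1,\;A_1\cup T_1)\rightsquigarrow(B,A),
  \end{equation}
  which together move each element of $\overline F-s$ once and move
  nothing else.

  Since $B_1\cup S_1$ is a basis of $M$ and $S_1-s=T_0$ is a basis of
  $M/F$, we have an inner pair $(A_1,B_1+s)$ in $M_{S_1,s}$.  Choose a
  serial exchange for it whose first step moves $s$, say together with
  $a\in A_1$.  Every pair after that step has the form $(I+s,J)$ with
  $I,J\subseteq F$.  Replace it by $(I\cup S_1,J\cup T_1)$, which is a
  pair of bases of $M$ by (I1) and (I2).  The first of the resulting
  pairs is
  \begin{equation*}
    \bigl((A_1-a)\cup(T_0+s),\;(B_1+a)\cup(S_0-s)\bigr).
  \end{equation*}
  It arises from $(A_1\cup T_0,B_1\cup S_0)$ by exchanging $a$ and $s$.
  The last is $(B_1\cup S_1,A_1\cup T_1)$.  Thus these pairs join the
  two sequences in~\eqref{eq:outer}, and the new steps move each
  element of $F+s$ once.  This gives a serial exchange for $(A,B)$ and
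  proves~(a).

  If the first step of $\Sigma$ moves $e\in\overline F$, then so does
  the first step of the exchange just constructed.  This is clear if
  that step does not move $t$, and otherwise $e=s$.  To prove~(b), it
  therefore remains to treat $e\in F$.

  Take an inner pair $(A_1,B_1+s)$ in $M_{B_2,s}$ and a serial exchange
  for it that moves $e$ first.  Let the step that moves $s$ be
  \begin{equation*}
    (J_0,\;I_0+s)\longrightarrow(I_1+s,\;J_1),
    \qquad\text{where } I_1=J_0-t \text{ and } J_1=I_0+t.
  \end{equation*}
  Replace each earlier pair $(J,I+s)$ by $(J\cup A_2,I\cup B_2)$, and
  each later pair $(I+s,J)$ by $(I\cup B_2,J\cup A_2)$.  By (I1) and
  (I2), we get sequences of symmetric exchanges
  \begin{equation}\label{eq:inner}
    (A,B)\rightsquigarrow(J_0\cup A_2,\;I_0\cup B_2)
    \quad\text{and}\quad
    (I_1\cup B_2,\;J_1\cup A_2)\rightsquigarrow(B,A),
  \end{equation}
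  which move each element of $F-t$ once.  Since $I_1\cup B_2$ is a
  basis of $M$ and $I_1+t=J_0$ is a basis of $M|F$, we have an outer
  pair $(A_2+t,B_2)$ in $M^{I_1,t}$.  Choose a serial exchange for it
  whose first step moves $t$, say together with $b\in B_2$, and replace
  each pair $(S,T+t)$ after that step by $(I_1\cup S,J_1\cup T)$.  By
  (O1) and (O2), these are pairs of bases of $M$.  The first arises
  from $(J_0\cup A_2,I_0\cup B_2)$ by exchanging $t$ and $b$, and the
  last is $(I_1\cup B_2,J_1\cup A_2)$.  Hence they join the sequences
  in~\eqref{eq:inner} to form a serial exchange for $(A,B)$.  As
  before, its first step moves $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $(A,B)$ be a pair that is not anchored.  We have seen that it
  partitions $E(M)$.  Let $F$ be nontrivial.  Lemma~\ref{lem:tight}
  gives $\sigma(F)\ne0$.  If $\sigma(F)=1$, then the inner and outer
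  pairs lie in minors with $|F|+1$ and $|\overline F|+1$ elements.
  These minors are proper, so Lemma~\ref{lem:splice}(b) gives a
  contradiction.  Thus $\sigma(F)\geq2$.

  The matroid $M$ has no loops or coloops, and
  \begin{equation}\label{eq:conn}
    \sigma(F)+\sigma(\overline F)
    =2\bigl(r(F)+r(\overline F)-r(M)\bigr).
  \end{equation}
  The left side is at least four for nontrivial $F$, so $M$ is
  $3$-connected.  Matroids of rank at most two are anchored by the
  symmetric exchange property, so $|E(M)|\geq6$.  A triangle would then
  be a nontrivial set of slack one.  Triads are excluded by duality.
\end{proof}

\section{Fundamental Graphs and Braces}\label{sec:braces}

To apply Lemma~\ref{lem:splice}, we need small matroids that are known
to be anchored.  We first strengthen Bonin's theorem that
Conjecture~\ref{conj:gabow} holds for sparse paving matroids.  The
count at the start of the proof is from~\cite[Lemma~2.2]{bonin}.

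\begin{lemma}\label{lem:sp}
  Sparse paving matroids are anchored.
\end{lemma}

\begin{proof}
  Call two $r(M)$-element sets \emph{adjacent} if their symmetric
  difference has two elements.  In a sparse paving matroid, no two
  dependent $r(M)$-element sets are adjacent.  Hence, for bases $X,Y$
  and $a\in X-Y$, all but at most two elements of $Y-X$ can be
  symmetrically exchanged with $a$.

  Let $(A,B)$ be a pair of bases and let $e\in A-B$; the case
  $e\in B-A$ is symmetric.  We find a serial exchange that moves $e$
  last.  If $|A-B|\leq2$, the symmetric exchange property provides one.
  Otherwise, by the count above, we can exchange unmoved elements other
  than $e$ until we reach a pair $(X,Y)$ in which the unmoved elements
  of $A\triangle B$ are $a_1,a_2,e\in X$ and $b_1,b_2,b_3\in Y$.

  Call $b_h$ \emph{final} if $B-b_h+e$ and $A-e+b_h$ are bases.  Some
  $b_h$ is final, say $b_3$.  It suffices to find a symmetric exchange
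  in $(X,Y)$ of some $a_i$ with some $b_j$, along with a final element
  $b_h\ne b_j$.  Indeed, the next two steps can then lead to
  $(B-b_h+e,A-e+b_h)$ and to $(B,A)$.

  We may therefore assume that neither $b_1$ nor $b_2$ can be exchanged
  with $a_1$ or with $a_2$.  Then $a_1$ can be exchanged with $b_3$.
  At most one of the two sets $X-a_i+b_1$ is dependent, and likewise
  for the two sets $Y-b_1+a_i$.  Since both exchanges with $b_1$ fail,
  one set of each kind is dependent.  Now $B-b_2+e$ is adjacent to both
  sets of the first kind, and $A-e+b_2$ is adjacent to both sets of the
  second kind.  Hence $b_2$ is final, as required.
\end{proof}

\begin{cor}\label{cor:four}
  Matroids of rank at most four are anchored.
\end{cor}

\begin{proof}
  An excluded minor of rank at most four has rank three or four, and
  its corank equals its rank.  By Theorem~\ref{thm:main}, all of its
  circuits and cocircuits have at least four elements.  It is therefore
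  sparse paving, contrary to Lemma~\ref{lem:sp}.
\end{proof}

This also gives a restriction on counterexamples to
Conjecture~\ref{conj:gabow} in its original form.

\begin{cor}\label{cor:min}
  In a minor-minimal counterexample to Conjecture~\ref{conj:gabow},
  every nontrivial set $F$ with $\min\{|F|,|\overline F|\}\leq 8$ has
  slack at least two.
\end{cor}

\begin{proof}
  The offending bases partition the ground set, and
  Lemma~\ref{lem:tight} excludes nontrivial tight sets.  The slack of
  $F$ in $M$ equals that of $\overline F$ in $M^*$, so we may assume
  that $|F|\leq8$.  If $\sigma(F)=1$, then $r(F)\leq4$, so the inner
  pairs are anchored.  The outer pairs have serial exchanges by
  minimality, and Lemma~\ref{lem:splice}(a) gives a contradiction.
\end{proof}

The \emph{fundamental graph} of a pair $(A,B)$ of disjoint bases is the
bipartite graph on $A\cup B$ in which $a\in A$ is adjacent to $b\in B$
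when $A-a+b$ is a basis.  Thus the neighbors of $b$ form the smallest
subset of $A$ that spans $b$.

Let $G$ be any bipartite graph with classes $A$ and $B$, each of size
$r$.  A \emph{cut} of $G$ is a pair of partitions $A=A_1\cup A_2$ and
$B=B_1\cup B_2$ such that
\begin{equation*}
  2\leq|A_1|=|B_1|+1\leq r-1
\end{equation*}
and no edge joins $B_1$ to $A_2$.  The \emph{inner contraction} of the
cut replaces $A_2\cup B_2$ by one vertex $s$, adjacent to each vertex
of $A_1$ that had a neighbor in $B_2$.  The \emph{outer contraction}
replaces $A_1\cup B_1$ by one vertex $t$, adjacent to each vertex of
$B_2$ that had a neighbor in $A_1$.  Call $G$ \emph{decomposable} if
$r\leq4$ or if $G$ has a cut whose two contractions are decomposable.

For connected bipartite graphs in which every edge lies in a perfect
matching, these cuts are the nontrivial tight cuts of matching theory.
Such a graph is decomposable exactly when the braces in its tight cut
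decomposition~\cite{lovasz} have at most eight vertices.  We use only
the recursive definition.

\begin{thm}\label{thm:brace}
  Let $A$ and $B$ be disjoint bases of any matroid.  If their
  fundamental graph is a spanning subgraph of a decomposable graph with
  classes $A$ and $B$, then $(A,B)$ is anchored.
\end{thm}

\begin{proof}
  We may assume that $E(M)=A\cup B$.  Let $G$ be the decomposable
  graph.  We use induction on $r$; Corollary~\ref{cor:four} covers
  $r\leq4$.  For $r>4$, take a cut of $G$ whose contractions are
  decomposable and set $F=A_1\cup B_1$.  Since $A_1$ spans $B_1$, we
  have $\sigma(F)=1$.  By Lemma~\ref{lem:splice}(b) and induction, it
  suffices to show that the fundamental graph of each inner pair lies
  in the inner contraction, and likewise for outer pairs.

  Consider the inner pair $(A_1,B_1+s)$ in $M_{S,s}$.  Since
  $M_{S,s}|F=M|F$, the neighbors of the elements of $B_1$ are the same
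  as in $M$.  Let $A_0$ be the set of vertices in $A_1$ that have a
  neighbor in $B_2$ in $G$.  Then
  $\overline F\subseteq\cl(A_0\cup A_2)$.  The set $A_0\cup(S-s)$ is
  independent, lies in this flat, and has $|A_0\cup A_2|$ elements, so
  it spans the flat.  Hence $A_0$ spans $s$ in $M_{S,s}$, as required.

  Consider the outer pair $(A_2+t,B_2)$ in $M^{I,t}$.  Since
  $M^{I,t}/t=M/F$, the edges between $A_2$ and $B_2$ are the same as in
  $M$.  If $b\in B_2$ has no neighbor in $A_1$, then $A_2$ spans $b$ in
  $M$, and so also in $M^{I,t}$.  Thus $b$ is not adjacent to $t$, as
  required.
\end{proof}

\begin{cor}\label{cor:hess}
  Let $A=\{a_1,\ldots,a_r\}$ and $B=\{b_1,\ldots,b_r\}$ be disjoint
  bases of a matroid.  Suppose that there are integers
  $1=r_0<r_1<\cdots<r_m=r$ such that, for $1\leq i\leq m$, we have
  $r_i-r_{i-1}\leq3$ and
  \begin{equation*}
    \{b_1,\ldots,b_{r_i-1}\}\subseteq\cl(\{a_1,\ldots,a_{r_i}\}).
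  \end{equation*}
  Then $(A,B)$ is anchored.
\end{cor}

\begin{proof}
  Let $G$ join $b_j$ to $a_1,\ldots,a_{r_i}$ whenever
  $r_{i-1}\leq j<r_i$, and join $b_r$ to all of $A$.  It contains the
  fundamental graph.  If $m\leq1$, then $r\leq4$.  Otherwise the sets
  $A_1=\{a_1,\ldots,a_{r_1}\}$ and $B_1=\{b_1,\ldots,b_{r_1-1}\}$
  define a cut.  Its inner contraction has at most eight vertices, and
  its outer contraction has the same form as $G$ with $m-1$ in place of
  $m$.  Thus $G$ is decomposable.
\end{proof}

For example, over any field, the columns of the identity matrix and
those of an invertible Hessenberg matrix form an anchored pair.  Every
matrix is a submatrix of an invertible Hessenberg matrix, so every
representable matroid is a minor of one of these examples.

\section{Regular Matroids and Truncations}\label{sec:regular}

We use P.~Seymour's decomposition theorem~\cite{seymour} in the
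following form, obtained by taking a leaf of the decomposition tree
in~\cite{af}.  \emph{A $3$-connected regular matroid that is not
graphic, cographic, or isomorphic to $R_{10}$ is a $3$-sum
$M_1\oplus_3M_2$ in which $M_1$ is graphic or cographic.}  Here
$E(M_1)\cap E(M_2)$ is a triangle $T$ that contains no cocircuit of
either matroid, and the sets $X=E(M_1)-T$ and $Y=E(M_2)-T$ each have at
least four elements.  The $3$-sum $M$ satisfies
\begin{equation}\label{eq:sum}
  M|X=M_1\del T,\qquad M/Y=M_1/T,\qquad r(X)+r(Y)=r(M)+2.
\end{equation}

\begin{lemma}\label{lem:r10}
  Every pair of disjoint bases of $R_{10}$ is anchored.
\end{lemma}

\begin{proof}
  The matroid $R_{10}$ is represented by the ten vectors of weight
  three in $GF(2)^5$.  Identify each vector with the edge of $K_5$ that
  joins its two zero coordinates.  The bases are then the connected
  spanning subgraphs with five edges whose cycle is odd.  A
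  \emph{bull} is a triangle with pendant edges at two of its vertices.
  The complement of a pentagon is a pentagon, and that of a bull is a
  bull.  Any other basis is a triangle with either two pendant edges at
  one vertex or a pendant path.  Its complement has, respectively, an
  isolated vertex or a $4$-cycle.  Thus a set and its complement are
  both bases exactly when the set is a pentagon or a bull.

  Each of the following sets is a pentagon or a bull, so, with their
  complements, they form a serial exchange:
  \begin{align*}
    X_0&=\{12,23,15,45,34\}, & X_1&=\{23,15,45,34,35\},\\
    X_2&=\{15,45,34,35,24\}, & X_3&=\{45,34,35,24,13\},\\
    X_4&=\{34,35,24,13,14\}, & X_5&=\{35,24,13,14,25\}.
  \end{align*}
  Hence any five consecutive elements of the cycle
  $(12,23,15,45,34,35,24,13,14,25)$ form a basis.  It follows that each
  $X_i$ and its complement have a serial exchange that moves the
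  elements of $X_i$ in the order listed.

  Up to permutations of the vertices, a pentagon has one kind of edge,
  and $X_0$ shows that it can be moved first.  A bull has three kinds.
  In $X_1$, a pendant edge is first and the edge between the two
  vertices of degree three is last.  In $X_3$, one of the other two
  triangle edges is first.  Since an element that can be moved last can
  be moved first, the lemma follows.
\end{proof}

\begin{thm}\label{thm:regular}
  Regular matroids are anchored.
\end{thm}

\begin{proof}
  Suppose that $M$ is a regular excluded minor.  By
  Theorem~\ref{thm:main}, it is $3$-connected, has $2r(M)$ elements,
  and has no circuit or cocircuit with fewer than four elements.  A
  connected graph with $r+1$ vertices and $2r$ edges has a vertex of
  degree at most three, so $M$ is neither graphic nor cographic.  By
  Lemma~\ref{lem:r10}, it is not $R_{10}$.  Thus $M$ is a $3$-sum as
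  above.  By \eqref{eq:conn}, \eqref{eq:sum}, and
  Theorem~\ref{thm:main}, both $X$ and $Y$ have slack two in $M$, and
  hence also in $M^*$.

  We claim that there is a connected graph $H$ for which $M(H)$ is
  $M|X$ or $M^*|X$, and in which all but at most three vertices have
  degree at least four.

  First let $M_1=M(G)$ with $G$ connected, and take $H=G\del T$.  This
  graph is connected since $T$ contains no cocircuit.  The edges at a
  vertex that does not meet $T$ contain a cocircuit of $M_1/T=M/Y$, and
  so of $M$.  That vertex therefore has degree at least four.

  Now let $M_1=M^*(G)$ with $G$ connected.  Then $T$ is a bond of $G$
  and $M^*|X=M(G\del T)$.  The slacks in $M^*$ of the edge sets of the
  two components of $G\del T$ add up to two.  Since $|X|\geq4$, one
  component, $H$, has at least two edges and so has slack at least two.
  Nonempty subsets of $X$ have positive slack, so the other component
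  has no edges.  At most three vertices of $H$ meet $T$.  The edges at
  any other vertex contain a circuit of $M_1\del T=M|X$, so there are
  at least four of them.  This proves the claim.

  Let $H$ have $v$ vertices.  It is simple and has $2v-4\geq4$ edges.
  Thus $v\geq4$, so some vertex has degree at least four, and so
  $v\geq5$.  Choose three vertices that include all those of degree
  less than four.  Their degrees add up to at most
  $(4v-8)-4(v-3)=4$.  Deleting them leaves at least $2v-8>0$ edges on
  $v-3$ vertices.  These edges form a nonempty subset of $X$ of rank at
  most $v-4$, and hence of slack at most zero.  This contradiction
  completes the proof.
\end{proof}

Finally, we pass from bases to independent sets.

\begin{lemma}\label{lem:trunc}
  The truncation of an anchored matroid is anchored.
\end{lemma}

\begin{proof}
  Let $M$ be anchored and let $A$ and $B$ be independent sets of size
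  $r(M)-1$.  If $\cl(A)=\cl(B)$, then they are bases of a restriction
  of $M$, and the result follows.  Otherwise choose $a\in A-\cl(B)$ and
  $b\in B-\cl(A)$.  Both $A-a$ and $B-b$ are bases of $M/\{a,b\}$.
  Adding $a$ or $b$ to any basis of this minor gives an independent set
  of $M$.  We can therefore take any serial exchange for $(A-a,B-b)$ in
  $M/\{a,b\}$ and exchange $a$ and $b$ either before it or after it.
\end{proof}

\begin{cor}
  Let $A$ and $B$ be independent sets of the same size in a regular
  matroid, and let $e\in A\triangle B$.  Then $(A,B)$ can be turned
  into $(B,A)$ by $|A-B|$ exchanges of single elements, the first of
  which moves $e$, in such a way that both sets stay independent.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{thm:regular}, and then apply
  Lemma~\ref{lem:trunc} until the rank is $|A|$.
\end{proof}

The proof of Lemma~\ref{lem:splice} does not extend as it stands to
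sets of slack two.  There, two steps of the smaller exchange would have
to cross the separation, and they need not be consecutive.  The general
case of Conjecture~\ref{conj:gabow} would follow from showing that no
matroid in which all nontrivial sets have slack at least two is an
excluded minor for the class of anchored matroids.  We have not been
able to show this.

\end{document}
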